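\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,enumerate,pifont}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Topology of bound entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

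\begin{abstract}
We prove that the entangled states with positive partial transposes (PPT) form a path-connected set in every finite-dimensional quantum system in which they exist, for any number of parties. The same holds for indecomposable entanglement witnesses and for indecomposable positive maps between matrix algebras. For two parties, we deduce that the set of all bound entangled states is path-connected, whether or not it contains states that are not PPT. We also locate the first nontrivial homotopy group of the set of PPT entangled states. On $\CC^m\otimes\CC^n$, with $N=mn>6$, its degree lies between $N^2-2N(2m+2n-3)$ and $N^2-N(m+n-1)-1$.
\end{abstract}

\keywords{Bound entanglement, positive partial transpose, indecomposable positive maps, Segre variety, path-connectedness, homotopy groups}
\subjclass[2020]{81P40, 15A69, 14P10, 55Q05}

\maketitle

\section{Introduction}

Let $V=\CC^{n_1}\otimes\dots\otimes\CC^{n_p}$, where $p\ge 2$ and $2\le n_1\le\dots\le n_p$. A \emph{state} is a positive semidefinite operator on $V$ of trace one. It is \emph{separable} if it is a sum of operators $xx^*$ with $x=a_1\otimes\dots\otimes a_p$, and \emph{entangled} otherwise. For $\alpha\subseteq\{2,\dots,p\}$, let $\Gamma_\alpha$ denote transposition in the factors indexed by $\alpha$. A state $\rho$ is \emph{PPT} if
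\[
\Gamma_\alpha\rho\succeq 0\quad\text{for all }\alpha\subseteq\{2,\dots,p\}.
\]
The separable states $S$ and the PPT states $P$ are compact convex sets with $S\subseteq P$ \cite{Peres}. Dually, a Hermitian operator $W$ is \emph{block-positive} if $\tr(W\sigma)\ge0$ for all $\sigma\in S$, and \emph{decomposable} if $W=\sum_\alpha\Gamma_\alpha Q_\alpha$ with all $Q_\alpha\succeq0$.

When $p=2$ we write $\Gamma=\Gamma_{\{2\}}$. A state $\rho$ is then \emph{distillable} if
\begin{equation}\label{eq:dist}
\psi^*(\Gamma\rho)^{\otimes \ell}\psi<0
\end{equation}
for some $\ell\ge1$ and some $\psi\in(\CC^{n_1})^{\otimes\ell}\otimes(\CC^{n_2})^{\otimes\ell}$ of rank at most two. This is equivalent to the operational definition, that maximally entangled pairs can be extracted from copies of $\rho$ by local operations and classical communication \cite{HHH98}. An entangled state that is not distillable is \emph{bound entangled}.

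We are concerned with three sets:
\begin{alignat*}{2}
&\text{\ding{192}}\quad &\mathcal{E}&\coloneqq P\setminus S,\\
&\text{\ding{193}}\quad &\mathcal{W}&\coloneqq\{W: W\text{ is block-positive and not decomposable},\ \tr W=1\},\\
&\text{\ding{194}}\quad &\mathcal{B}&\coloneqq\{\rho:\rho\text{ is bound entangled}\}\qquad(p=2).
\end{alignat*}
The members of \ding{193} are the \emph{indecomposable witnesses}. By \eqref{eq:dist}, we have $\mathcal{E}\subseteq\mathcal{B}$. All three sets are empty for $\CC^2\otimes\CC^2$ and $\CC^2\otimes\CC^3$ \cite{Stormer,Woronowicz,HHH96}. They are nonempty in all other cases, by the examples in \cite{H97,UPB}.

Can any two bound entangled states be deformed into each other through bound entangled states? To our knowledge this has not been decided in any system, including two qutrits. We will show that the answer is always yes.

\subsection*{Outline}
Table~\ref{tab:main} lists our results. Sections~\ref{sec:back} and \ref{sec:gp} reduce the connectivity of $\mathcal{E}$ to a dimension count for chains of subspaces spanned by product vectors. Sections~\ref{sec:ppt} and \ref{sec:higher} carry out this count, and Section~\ref{sec:bound} passes from $\mathcal{E}$ to $\mathcal{B}$. One cell of the table is blank because that passage only produces paths.

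\begin{table}[ht]
\centering
\caption{Summary of results.}\label{tab:main}
\begin{tabular}{l|l|l}
 & Connectedness & Higher homotopy\\ \hline\hline
PPT entangled states & Thm~\ref{thm:ppt} & Thm~\ref{thm:vanish}, Thm~\ref{thm:nonvanish}\\ \hline
indecomposable witnesses & Cor~\ref{cor:wit} & Cor~\ref{cor:first}\\ \hline
bound entangled states & Thm~\ref{thm:bound} &
\end{tabular}
\end{table}

\subsection*{Notation}
We fix
\[
N\coloneqq n_1\cdots n_p,\qquad d\coloneqq\sum\nolimits_{i=1}^p(n_i-1),\qquad c\coloneqq N-1-d,\qquad \tau\coloneqq2^{p-1}.
\]
Thus $d$ and $c$ are the complex dimension and codimension of the Segre variety $X\subseteq\PP V$ of product vectors, and $\tau$ is the number of indices $\alpha$. Dimensions of subspaces of $V$ are complex. All other dimensions are real semialgebraic dimensions unless we say otherwise.

\subsection*{Motivation and earlier work}
Bound entanglement is usually explored through families with few parameters, where it may appear as separate islands between the separable and the distillable states \cite{Slater}. Such sections do not reveal whether the islands meet in the full state space. If they did not, bound entanglement would carry a discrete invariant, and a numerical search that moves continuously through $\mathcal{E}$ could only find states with one value of it.

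The two closest works are recent. Illmer, Netzer, and Wolf \cite{INW} studied the set of \emph{all} entangled bipartite states. They showed that it has the homotopy type of $\operatorname{SO}(3)$ for two qubits, and that it is highly connected but not acyclic otherwise. Connectedness of that set can be reduced to pure states, whereas $\mathcal{E}$ and $\mathcal{B}$ contain no pure states. Illmer and Netzer \cite{IN} proved that the nonnegative forms that are not sums of squares form a path-connected set. They also obtained a vanishing range for its homology by counting flags of subspaces spanned by points of a Veronese variety, following an idea of Vassiliev.

We take from these two papers the passage to the boundary sphere, the duality between states and witnesses, and the idea of counting flags. Applied to each partial transpose separately, the flag count gives no information on $\CC^2\otimes\CC^n$, on $\CC^3\otimes\CC^n$, or on any system of qubits. The main new step is Proposition~\ref{prop:omega}. There we follow a chain only until it first becomes special, and bound the rest of it by a face of the decomposable cone. Section~\ref{sec:gp} makes such counts control homotopy groups as well as homology.

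\section{Product vectors, flats, and witnesses}\label{sec:back}

\subsection{Product vectors}
We use the same letter for a point of $X$ and a unit vector representing it. Let $x^\alpha$ be obtained from $x\in X$ by conjugating the factors indexed by $\alpha$. Then $x\mapsto x^\alpha$ is a semialgebraic homeomorphism of $X$, and $\Gamma_\alpha(xx^*)=x^\alpha(x^\alpha)^*$.

\begin{definition}
A tuple $(x_1,\dots,x_j)\in X^j$ is \emph{independent} if $x_1^\alpha,\dots,x_j^\alpha$ are linearly independent for every $\alpha$. An independent tuple is \emph{discrete} if each space $\spn\{x_1^\alpha,\dots,x_j^\alpha\}$ contains only finitely many points of $X$. It is \emph{exact} if each of these spaces contains exactly $j$ points of $X$.
\end{definition}

\begin{lemma}\label{lem:tuples}
\begin{enumerate}[\upshape (i)]
\item For $1\le j\le c+1$, the $j$-tuples that are not discrete form a set of dimension at most $2dj-2$.
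\item For $1\le j\le c$, the same bound holds for the $j$-tuples that are not exact. If $V=\CC^2\otimes\CC^n$, it also holds for $j=c+1=n$.
\item If $(x_1,\dots,x_j)$ is exact and $x\in X\setminus\{x_1,\dots,x_j\}$, then $(x_1,\dots,x_j,x)$ is independent.
\end{enumerate}
\end{lemma}

\begin{proof}
By the general position theorem \cite[Chapter~III, \S1]{ACGH}, applied to a general curve section, a general $\PP^c\subseteq\PP V$ meets $X$ in finitely many points, at least $c+1$ in number, any $c+1$ of which are linearly independent. In particular, $c+1$ general points of $X$ span a general $\PP^c$. So in the stated ranges, the condition for $\alpha=\varnothing$ fails only within a proper complex subvariety of $X^j$. The other $\alpha$ are handled by the homeomorphisms $x\mapsto x^\alpha$.

In $\CC^2\otimes\CC^n$, the tuple $(a_i\otimes b_i)_{i=1}^n$ is exact whenever the $b_i$ form a basis and no two $a_i$ are proportional. This completes (ii). Part (iii) follows from the definition.
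\end{proof}

\subsection{Flats and chains}
For $\rho\in P$, let $R(\rho)\coloneqq(\im\Gamma_\alpha\rho)_\alpha$, a tuple of $\tau$ subspaces of $V$. A \emph{flat} is a tuple of the form
\[
\langle x_1,\dots,x_j\rangle\coloneqq\bigl(\spn\{x_1^\alpha,\dots,x_j^\alpha\}\bigr)_\alpha,\qquad x_1,\dots,x_j\in X,\quad j\ge0.
\]
The nonzero flats are precisely the tuples $R(\sigma)$ with $\sigma\in S$. Flats are ordered by componentwise inclusion, with least element $0$ and greatest element $\one=(V,\dots,V)$. They form a semialgebraic subset of a finite union of products of Grassmannians.

Let $\Ch_k(F)$ be the set of chains of flats $0=F^0<F^1<\dots<F^k=F$. It is empty for $k>\tau N$. The \emph{weight} of a nonempty semialgebraic family $\mathcal{C}$ of chains of length $k$ is $k+\dim\mathcal{C}$. We set
\[
\omega(F)\coloneqq\max\{k+\dim\Ch_k(F):\Ch_k(F)\ne\varnothing\},\qquad \omega\coloneqq\omega(\one).
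\]
A chain is \emph{elementary} if $F^i=\langle x_1,\dots,x_i\rangle$ for all $i$, for some $x_1,\dots,x_k\in X$. Every chain can be refined to an elementary one, and forgetting members of chains increases neither length nor dimension. Hence $\omega$ is attained by a family of elementary chains.

\subsection{Witnesses}
The decomposable operators form a convex cone $\D$. It is closed because the maps $\Gamma_\alpha$ preserve the trace. They are also self-adjoint for the trace pairing, so $\D$ consists of the Hermitian operators that are nonnegative on $P$. The state $I/N$ is the average of all pure product states, which span $\Herm(V)$. It is therefore an interior point of $S$ in the hyperplane of trace one.

The following is the PPT counterpart of a result in \cite{INW}.

\begin{proposition}\label{prop:dual}
The spaces $\mathcal{E}$ and $\mathcal{W}$ are homotopy equivalent.
\end{proposition}

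\begin{proof}
Let $Z$ be the set of pairs $(\rho,W)$ with $\rho\in P$, $W$ block-positive of trace one, and $\tr(\rho W)<0$. A nonzero block-positive operator has positive trace, since $I/N$ is interior to $S$. By the separation theorem, the two projections of $Z$ therefore have images $\mathcal{E}$ and $\mathcal{W}$. For either projection the fibers are convex, and a point of one fiber also lies in all nearby fibers. A partition of unity gives a continuous section, and $Z$ retracts linearly along the fibers onto this section.
\end{proof}

For a flat $F$, we define
\[
\D_F\coloneqq\Bigl\{\sum\nolimits_\alpha\Gamma_\alpha Q_\alpha: Q_\alpha\succeq0,\ Q_\alpha F_\alpha=0\Bigr\},\qquad \lambda(F)\coloneqq\dim\D_F .
\]
Then $\lambda(0)=N^2$ and $\lambda(\one)=0$. The number $\lambda(F)$ is the rank of the linear map $\bigoplus_\alpha\Herm(F_\alpha^\perp)\to\Herm(V)$, $(Q_\alpha)\mapsto\sum_\alpha\Gamma_\alpha Q_\alpha$. So $\lambda$ is lower semicontinuous when the dimensions of the $F_\alpha$ are fixed, and
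\begin{equation}\label{eq:lambda}
\lambda(F)\le\sum\nolimits_\alpha(N-\dim F_\alpha)^2.
\end{equation}

\begin{lemma}\label{lem:faces}
Fix a flat $F$ and integers $k,\mu\ge0$. If there are chains of flats $F=F^0<\dots<F^k$ with $\lambda(F^k)=\mu$, then they form a set of dimension at most $\lambda(F)-\mu-k$.
\end{lemma}

\begin{proof}
If $G=R(\sigma)$ with $\sigma\in S$, then $\D_G=\{W\in\D:\tr(W\sigma)=0\}$, which is a face of $\D$. A state $\rho\in P$ is orthogonal to $\D_G$ if and only if $R(\rho)\le G$. Hence distinct flats give distinct faces, and $\D_G$ is a proper face of $\D_F$ whenever $G>F$.

Consider the flats $G>F$ with $\lambda(G)=\mu$. The relative interiors of the faces $\D_G$ are pairwise disjoint and have dimension $\mu$. They lie in the relative boundary of $\D_F$, whose dimension is at most $\lambda(F)-1$. So these $G$ form a set of dimension at most $\lambda(F)-\mu-1$. For general $k$, fix the values $\lambda(F^1),\dots,\lambda(F^{k-1})$ and add the bounds for the $k$ steps.
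\end{proof}

\section{General position and the separable boundary}\label{sec:gp}

Let $K\coloneqq S\cap\partial P$. This is the set of separable states with at least one singular partial transpose. A ray from $I/N$ that has left $S$ does not return to it, so $\mathcal{E}$ deformation retracts radially onto $\partial P\setminus K$. Radial projection also identifies $\partial P$ semialgebraically with a round sphere. Thus
\begin{equation}\label{eq:sphere}
\mathcal{E}\simeq\Sph^{N^2-2}\setminus K.
\end{equation}

We will need three standard results.
\begin{enumerate}[\upshape (a)]
\item \emph{General position.} Deleting a closed semialgebraic subset of codimension at least $e$ from a smooth manifold does not change $\pi_i$ for $0\le i\le e-2$; see \cite[Section~3]{CLQY}.
\item \emph{Hardt triviality.} A continuous semialgebraic map to a compact semialgebraic set is semialgebraically trivial over each open simplex of some triangulation of the target. The triangulation may be chosen compatible with finitely many given semialgebraic subsets \cite[Theorems~9.2.1 and 9.3.2]{BCR}.
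\item \emph{The semialgebraic Hauptvermutung.} Compact polyhedra that are semialgebraically homeomorphic are PL homeomorphic \cite{SY}.
\end{enumerate}
The dimension of $K$ itself is too large for (a) to be useful. We replace it by a smaller quantity.

\begin{definition}
Let $E$ be a locally compact semialgebraic set. We write $\sdim E\le w$, and say that $E$ has \emph{spine dimension} at most $w$, if there are closed semialgebraic subsets $\varnothing=E_0\subseteq\dots\subseteq E_r=E$ such that each $E_i\setminus E_{i-1}$ is semialgebraically homeomorphic either to $\RR^a$ with $a\le w$, or to a half-space $\RR^a\times[0,\infty)$ with $a$ arbitrary.
\end{definition}

If a closed semialgebraic subset of $E$ and its complement have spine dimension at most $w$, then so does $E$. Taking a product with $\RR^e$ raises the bound by $e$. Triangulation shows that $E\times(0,1]$ has a filtration by half-spaces alone.

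\begin{proposition}\label{prop:remove}
Let $E\subseteq\Sph^q$ be a compact semialgebraic set with $\sdim E\le w$, where $0\le w\le q-2$. Then $\Sph^q\setminus E$ is $(q-w-2)$-connected.
\end{proposition}

\begin{proof}
We delete the sets $H=E_i\setminus E_{i-1}$ in order. Each is closed in $\Sph^q\setminus E_{i-1}$. If $H\cong\RR^a$ with $a\le w$, then (a) applies. It remains to show that when $H\cong\RR^a\times[0,\infty)$, the inclusion $\Sph^q\setminus E_i\subseteq\Sph^q\setminus E_{i-1}$ is a weak homotopy equivalence.

For $t>0$, consider the subsets $O_t=(-t,t)^a\times[0,t)$ and $B_t=[-t,t]^a\times[0,t]$ of $H$, and the compact set $L_t=E_i\setminus O_t$. Then $E_i=L_t\cup B_t$, and $L_t\cap B_t$ is an $a$-ball in the boundary of the $(a+1)$-ball $B_t$. Triangulate $\Sph^q$ compatibly with these sets. By (c), the sphere and both balls are PL standard, so $E_i$ collapses onto $L_t$. A regular neighborhood of $E_i$ is then also a regular neighborhood of $L_t$ \cite[Chapter~3]{RS}. Hence $\Sph^q\setminus E_i\subseteq\Sph^q\setminus L_t$ is a homotopy equivalence. As $t\to\infty$, the open sets $\Sph^q\setminus L_t$ increase to $\Sph^q\setminus E_{i-1}$, and the claim follows by compactness.
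\end{proof}

\begin{theorem}[Connectivity from chains of flats]\label{thm:chains}
If $\omega\le N^2-2$, then $\mathcal{E}$ is $(N^2-\omega-2)$-connected.
\end{theorem}

\begin{proof}
For a nonzero flat $F$, let
\[
S_F\coloneqq\{\sigma\in S:R(\sigma)\le F\},\qquad S_F^\circ\coloneqq\{\sigma\in S:R(\sigma)=F\},\qquad K_F\coloneqq S_F\setminus S_F^\circ .
\]
The set $S_F$ is compact and convex, $K_F$ is compact, and $K_{\one}=K$. We prove by induction on $\sum_\alpha\dim F_\alpha$ that
\begin{equation}\label{eq:sdim}
\sdim K_F\le\omega(F)-2\qquad\text{and}\qquad\sdim S_F^\circ\le\omega(F)-1 .
\end{equation}
The theorem then follows from \eqref{eq:sphere} and Proposition~\ref{prop:remove}.

Filter $K_F$ by the closed sets on which $\sum_\alpha\operatorname{rank}\Gamma_\alpha\sigma$ is at most a given value. On each layer the individual ranks are locally constant, so $R$ is continuous there. By (b), we may triangulate the target so that over each open simplex $\Delta$, the map $R$ is trivial and all the functions $G\mapsto\dim\Ch_k(G)$ are constant. Ordering the simplices by dimension gives a closed filtration of $K_F$. Its nonempty differences have the form $\Delta\times S_G^\circ$, where $G\in\Delta$ and $0<G<F$. By induction, such a piece has spine dimension at most $\dim\Delta+\omega(G)-1$. Appending $F$ to the chains that end in $\Delta$ shows that
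\[
\omega(F)\ge\dim\Delta+\omega(G)+1 .
\]
This proves the first inequality in \eqref{eq:sdim}.

The relative interior of $S_F$ is contained in $S_F^\circ$, so $K_F$ lies in the relative boundary $\partial S_F$. Radial coordinates about a relative interior point $\sigma_0$ give
\[
S_F^\circ=\{\sigma_0\}\ \sqcup\ \bigl(K_F\times(0,1)\bigr)\ \sqcup\ \bigl((\partial S_F\setminus K_F)\times(0,1]\bigr).
\]
The first piece is closed in $S_F^\circ$, as is the union of the first two. The third is filtered by half-spaces. Since $\omega(F)\ge1$, the second inequality in \eqref{eq:sdim} follows from the first.
\end{proof}

\section{Path-connectedness of PPT entangled states}\label{sec:ppt}

Lemma~\ref{lem:faces} with $F=0$ gives $\omega\le N^2$. For path-connectedness we must improve this by two. We will use the lemma in two ways.

First, it bounds the tail of a chain. Let $\mathcal{C}$ be a family of elementary chains from $0$ to $\one$, generated by sequences $(x_1,\dots,x_k)$. Suppose that $(x_1,\dots,x_j)$ ranges over a set of dimension at most $e$ and that $\lambda(F^j)\le\mu$ throughout. For fixed $F^j$, the tails form a set of dimension at most $\mu-(k-j)$. Therefore
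\begin{equation}\label{eq:cut}
\operatorname{weight}(\mathcal{C})\le e+j+\mu .
\end{equation}

Second, it bounds $\lambda$ near the bottom of a chain. For $j\le c+1$, let $\lambda_j$ be the maximum of $\lambda(\langle x_1,\dots,x_j\rangle)$ over \emph{all} independent $j$-tuples. By lower semicontinuity, the maximum is attained on a nonempty open subset of $X^j$. By Lemma~\ref{lem:tuples}(i), it is thus attained on a set of discrete tuples of dimension $2dj$. Only finitely many discrete tuples generate a given chain, so Lemma~\ref{lem:faces} with $F=0$ yields
\begin{equation}\label{eq:generic}
2dj+j+\lambda_j\le N^2\qquad(j\le c+1).
\end{equation}

\begin{proposition}\label{prop:omega}
If $N>6$, then $\omega\le N^2-2$.
\end{proposition}

\begin{proof}
We divide the sequences $(x_1,\dots,x_k)$ that generate elementary chains from $0$ to $\one$ into finitely many semialgebraic classes, and bound the weight of each. The points of such a sequence are distinct, and $k\ge N$. Let $h=c+1$ if $V=\CC^2\otimes\CC^n$, and let $h=c$ otherwise.

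Suppose that $(x_1,\dots,x_j)$ fails to be exact for some $j\le h$, and take the least such $j$. By Lemma~\ref{lem:tuples}(iii), this tuple is independent, so $\lambda(F^j)\le\lambda_j$. By Lemma~\ref{lem:tuples}(ii), \eqref{eq:cut}, and \eqref{eq:generic}, these sequences contribute weight at most
\begin{equation}\label{eq:special}
(2dj-2)+j+\lambda_j\le N^2-2 .
\end{equation}

We may therefore assume that $(x_1,\dots,x_h)$ is exact. Then $(x_1,\dots,x_{h+1})$ is independent. By \eqref{eq:lambda} and \eqref{eq:cut}, the weight is at most
\begin{equation}\label{eq:main}
(h+1)(2d+1)+\tau(N-h-1)^2 .
\end{equation}

\textsc{Case I:} $V$ is neither $\CC^2\otimes\CC^n$ nor $(\CC^2)^{\otimes3}$. Since $h=c$ and $N=c+1+d$, the bound \eqref{eq:main} equals
\[
N^2-c-\bigl(c^2-(\tau-1)d^2\bigr).
\]
As $c\ge2$, it suffices to show that $(c/d)^2\ge\tau-1$. Raising $n_i$ by one raises $d$ by one and $N-1$ by $N/n_i$. Since $d\ge n_i$, this does not decrease $c/d+1=(N-1)/d$. So we need only check the smallest systems for each $p$. For $\CC^3\otimes\CC^3$, we have $c/d=1$ and $\tau-1=1$. For $\CC^2\otimes\CC^2\otimes\CC^3$, we have $(7/4)^2\ge3$. For four qubits, we have $(11/4)^2\ge7$. For $p\ge5$ qubits, $c\ge\frac34\cdot2^p$ and $d^2=p^2\le2^p$, whence $(c/d)^2\ge\frac{9}{16}\cdot2^p\ge\tau$.

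\textsc{Case II:} $V=\CC^2\otimes\CC^n$ with $n\ge5$. Here $h=d=n$, and \eqref{eq:main} equals
\[
(n+1)(2n+1)+2(n-1)^2=N^2-(n-3)\le N^2-2 .
\]

\textsc{Case III:} $V=\CC^2\otimes\CC^4$. We need the bound $62$, and we take one more step. If $(x_1,\dots,x_6)$ is independent, then \eqref{eq:cut} gives $48+6+(2^2+2^2)=62$.

Otherwise $x_6^\alpha\in F^5_\alpha$ for exactly one of the two indices $\alpha$. The variety $X\cap\PP F^5_\alpha$ meets the hyperplane $\PP F^4_\alpha$ of $\PP F^5_\alpha$ in a finite set, so it has complex dimension at most one. Hence $(x_1,\dots,x_6)$ ranges over a set of dimension at most $40+2$. Now \eqref{eq:cut} gives $42+6+(3^2+2^2)=61$.

\textsc{Case IV:} $V=(\CC^2)^{\otimes3}$. Here $d=3$, $c=4$, and $\tau=4$, and we again need the bound $62$. If the independent tuple $(x_1,\dots,x_5)$ is not discrete, then \eqref{eq:special} holds with $j=5$, by Lemma~\ref{lem:tuples}(i).

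Suppose that it is discrete. Let $l>5$ be the least index such that $\dim F^l_\alpha\ge6$ for all $\alpha$. For $5<i<l$, some $\alpha$ satisfies $F^i_\alpha=F^5_\alpha$, so $x_i$ lies in a finite set determined by $x_1,\dots,x_5$. Hence $(x_1,\dots,x_l)$ ranges over a set of dimension at most $30+6$. The four numbers $s_\alpha=8-\dim F^l_\alpha$ are at most $2$. Their sum is at most $12-(l-5)$, since each step enlarges some subspace. Thus $\lambda(F^l)\le\sum_\alpha s_\alpha^2\le2\min\{8,17-l\}$, and \eqref{eq:cut} gives
\[
36+l+2\min\{8,17-l\}\le61 .\qedhere
\]
\end{proof}

For $\CC^2\otimes\CC^3$, the expression in Case~II equals $N^2$, in agreement with the fact that $\mathcal{E}$ is empty. In all larger systems, Theorem~\ref{thm:chains} and Proposition~\ref{prop:omega} give our main result.

\begin{theorem}[Connectedness of PPT entangled states]\label{thm:ppt}
Let $V=\CC^{n_1}\otimes\dots\otimes\CC^{n_p}$ with $p\ge2$, all $n_i\ge2$, and $\dim V>6$. Then the set
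\[
\{\rho:\rho\text{ is a PPT entangled state on }V\}
\]
is path-connected.
\end{theorem}

The Choi--Jamio\l kowski isomorphism identifies positive maps with block-positive operators, and decomposable maps with decomposable operators. Proposition~\ref{prop:dual} therefore gives the following.

\begin{corollary}[Connectedness of indecomposable witnesses and maps]\label{cor:wit}
\hfill
\begin{enumerate}[\upshape (i)]
\item If $N>6$, the set $\mathcal{W}$ of indecomposable witnesses is path-connected.
\item If $m,n\ge2$ and $mn>6$, the set of indecomposable positive linear maps $\CC^{m\times m}\to\CC^{n\times n}$ is path-connected.
\end{enumerate}
\end{corollary}

For example, every indecomposable positive map on $3\times3$ matrices can be deformed to Choi's map \cite{Choi} through indecomposable positive maps.

\section{Path-connectedness of bound entangled states}\label{sec:bound}

In this section $V=\CC^m\otimes\CC^n$ with $m\le n$. Whether $\mathcal{B}$ is strictly larger than $\mathcal{E}$ is the problem raised in \cite{DSSTT,DCLB}. We do not need the answer, because we will join any state in $\mathcal{B}\setminus\mathcal{E}$ to $\mathcal{E}$ by a line segment. It is convenient to drop the normalization of the trace.

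If $\rho$ is not distillable, then neither is any finite sum
\begin{equation}\label{eq:local}
\sum\nolimits_i(M_i\otimes M_i')\,\rho\,(M_i\otimes M_i')^* .
\end{equation}
Indeed, after expanding the tensor power in \eqref{eq:dist}, each term tests $(\Gamma\rho)^{\otimes\ell}$ on the image of $\psi$ under a product operator, and this image has rank at most two. Taking $M_i$ and $M_i'$ of rank one shows that every separable operator has the form \eqref{eq:local} when $\rho\ne0$.

Write $e_{ij}=e_i\otimes e_j$. To a Hermitian operator $\rho$ we attach the $m\times m$ matrices
\[
A_{ij}(\rho)\coloneqq e_{ij}^*\,\rho\, e_{ij},\qquad B_{ij}(\rho)\coloneqq e_{ij}^*\,\rho\, e_{ji},\qquad 1\le i,j\le m .
\]
Let $\Theta$ compress an operator to $\CC^m\otimes\CC^m$ and then average its conjugates by $U\otimes U$, where $U$ runs over the diagonal matrices whose diagonal entries are cube roots of unity. Then $\Theta$ has the form \eqref{eq:local} and preserves $A$ and $B$. Moreover,
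\[
\Gamma(\Theta\rho)=\sum\nolimits_{i,j}B_{ij}(\rho)\,e_{ii}e_{jj}^*+\sum\nolimits_{i\ne j}A_{ij}(\rho)\,e_{ij}e_{ij}^* .
\]
So for $\rho\succeq0$, the operator $\Theta\rho$ is PPT if and only if $B(\rho)\succeq0$. States with such diagonal symmetry were studied in \cite{CK}, and the witness below is akin to the Choi-type witnesses with a phase in \cite{HK}.

\begin{lemma}\label{lem:witness}
Let $m\ge3$ and let $\zeta\ne1$ be a complex number of modulus one. With indices modulo $m$, set $\mathcal{I}=\{(i,j):j\ne i,\ j\ne i-1\}$ and
\[
w_\zeta(\rho)\coloneqq\sum\nolimits_{i,j}B_{ij}(\rho)+2\re\bigl((\zeta-1)B_{m1}(\rho)\bigr)+2|\zeta-1|\sum\nolimits_{(i,j)\in\mathcal{I}}A_{ij}(\rho).
\]
\begin{enumerate}[\upshape (i)]
\item The functional $w_\zeta$ is nonnegative on separable operators.
\item There is a positive definite matrix $B_0$ such that for every $\delta>0$, some separable operator $\sigma_\delta$ satisfies $B(\sigma_\delta)=B_0$ and $w_\zeta(\sigma_\delta)=2m|\zeta-1|\delta^2$.
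\end{enumerate}
\end{lemma}

\begin{proof}
For $\rho=xx^*$ with $x=a\otimes b$, we have $A_{ij}=|a_i|^2|b_j|^2$ and $B=vv^*$, where $v_i=a_i\overline{b}_i$. The first two terms of $w_\zeta(\rho)$ add up to
\[
q(v)\coloneqq|v_1+\dots+v_m|^2+2\re\bigl((\zeta-1)v_m\overline{v}_1\bigr).
\]

(i) Call a pair of distinct indices a \emph{chord} if they are not adjacent modulo $m$. For $1\le k\le m$, compare $q(v)$ with $|v_1+\dots+v_k+\zeta(v_{k+1}+\dots+v_m)|^2\ge0$. The two forms differ only on chords and on the pair $\{k,k+1\}$. Hence
\[
q(v)\ge-2|\zeta-1|\Bigl(\min_k|v_kv_{k+1}|+\sum\nolimits_{\text{chords }\{i,j\}}|v_iv_j|\Bigr).
\]
For a chord, $|v_iv_j|=\sqrt{A_{ij}A_{ji}}\le A_{ij}+A_{ji}$. Also $\prod_k|v_kv_{k+1}|=\prod_kA_{k,k+1}$, so $\min_k|v_kv_{k+1}|\le\sum_kA_{k,k+1}$. Since $m\ge3$, the set $\mathcal{I}$ consists of the pairs $(k,k+1)$ and both orderings of each chord. Thus $w_\zeta(\rho)\ge0$.

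(ii) Let $v^{(k)}=e_k-e_{k+1}$ for $k<m$, and let $v^{(m)}=e_m-\zeta e_1$. Each satisfies $q(v^{(k)})=0$, and they form a basis of $\CC^m$ because $\zeta\ne1$. The vector
\[
x_k=\bigl(e_k+\delta^{-1}v^{(k)}_{k+1}\,e_{k+1}\bigr)\otimes(e_k+\delta e_{k+1})
\]
has $v=v^{(k)}$. Its only nonzero entry $A_{ij}$ with $(i,j)\in\mathcal{I}$ is $A_{k,k+1}=\delta^2$. So we may take $\sigma_\delta=\sum_kx_kx_k^*$ and $B_0=\sum_kv^{(k)}(v^{(k)})^*$.
\end{proof}

\begin{theorem}[Connectedness of bound entangled states]\label{thm:bound}
Let $m,n\ge2$ and $mn>6$. Then the set
\[
\{\rho:\rho\text{ is a bound entangled state on }\CC^m\otimes\CC^n\}
\]
is path-connected.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:ppt}, it suffices to join each $\rho\in\mathcal{B}\setminus\mathcal{E}$ to $\mathcal{E}$ within $\mathcal{B}$. Choose $\psi$ with $\psi^*(\Gamma\rho)\psi<0$. After a small perturbation, $\psi$ has rank $m$. Since $\rho$ is not distillable, $m\ge3$. Congruence by an invertible product operator preserves separability, distillability, and the PPT property. So we may assume that $\psi=e_{11}+\dots+e_{mm}$, which means that $\sum_{i,j}B_{ij}(\rho)<0$.

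Choose $\zeta\ne1$ so close to $1$ that $w_\zeta(\rho)<0$. Next choose $t>0$ with $B(\rho)+tB_0\succeq0$. Finally choose $\delta$ so small that $w_\zeta(\rho+t\sigma_\delta)<0$. Then
\[
\rho'\coloneqq\Theta(\rho+t\sigma_\delta)
\]
is PPT and satisfies $w_\zeta(\rho')<0$. Every point of the segment from $\rho$ to $\rho'$ has the form \eqref{eq:local}, so it is not distillable. It is nonzero and entangled because $w_\zeta$ is negative on it. Normalizing the trace gives the required path.
\end{proof}

\section{Higher-order connectedness of PPT entangled states}\label{sec:higher}

We return to an arbitrary number of parties.

\subsection{Vanishing of homotopy groups}
Here we count flags as in \cite[Section~3]{IN}, once for each $\alpha$. In an elementary chain from $0$ to $\one$, the distinct subspaces $F^i_\alpha$ with a fixed $\alpha$ form a complete flag in $V$. Each member of this flag arises from the previous one by adding a point of $X$. If the previous one has codimension $s$, this choice has dimension at most $2\min\{d,s-1\}$. The $\tau$ flags determine the chain up to finitely many possibilities, and its length is at most $\tau N$. Therefore
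\[
\omega\le\tau\sum\nolimits_{s=1}^N\bigl(2\min\{d,s-1\}+1\bigr)=\tau\bigl(N(2d+1)-d(d+1)\bigr).
\]
Theorem~\ref{thm:chains} now gives the following.

\begin{theorem}[Vanishing homotopy groups of PPT entangled states]\label{thm:vanish}
We have $\pi_i(\mathcal{E})=0$ for
\[
1\le i\le N^2-\tau\bigl(N(2d+1)-d(d+1)\bigr)-2 .
\]
\end{theorem}

On $\CC^m\otimes\CC^n$, we have $c=(m-1)(n-1)$ and the upper limit equals $2c(c+1)-N^2-2$. Thus $\mathcal{E}$ is simply connected when $m,n\ge6$, and it is $3282$-connected when $m=n=10$.

\subsection{Nonvanishing of homology}
Torus fixed points were used in \cite{INW} to show that the set of entangled states is not acyclic. Comparing $K$ with a join of Segre varieties also bounds the degree of a nonzero class.

\begin{theorem}[Nonvanishing homology of PPT entangled states]\label{thm:nonvanish}
If $N>6$, then $H_i(\mathcal{E};\QQ)\ne0$ for some $i$ with
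\[
1\le i\le N^2-N(d+1)-1 .
\]
\end{theorem}

\begin{proof}
Let $T$ be the torus of diagonal unitary operators $U_1\otimes\dots\otimes U_p$. It acts on $X$, and on $K$ by conjugation. The fixed set $X^T$ consists of the $N$ coordinate points $y_0,\dots,y_{N-1}$. The fixed set $K^T$ is the boundary of the simplex of diagonal states, an $(N-2)$-sphere.

For a compact $T$-space $Y$ with cone $CY$, write $h^*(Y)=H^*(CY,Y;\QQ)=\widetilde{H}^{*-1}(Y;\QQ)$, and let $h_T^*(Y)$ be the Borel equivariant version. There is a natural spectral sequence
\begin{equation}\label{eq:serre}
E_2^{a,b}=H^a(BT;\QQ)\otimes h^b(Y)\ \Longrightarrow\ h_T^{a+b}(Y).
\end{equation}

Let $J$ be the join of $N-1$ copies of $X$. A mixture of $N-1$ pure states is singular, so we have a map
\[
f\colon J\to K,\qquad (t_1x_1,\dots,t_{N-1}x_{N-1})\mapsto\sum\nolimits_it_ix_ix_i^* .
\]
It is $T$-equivariant, and invariant under the group $\mathfrak{S}_{N-1}$ that permutes the copies. The $(N-2)$-sphere $\{y_0,y_1\}*\dots*\{y_0,y_{N-1}\}\subseteq J^T$ covers the open facet of $K^T$ opposite to $y_0y_0^*$ exactly once. So it maps to $K^T$ with degree $\pm1$, and $f^*\colon h_T^*(K^T)\to h_T^*(J^T)$ is injective.

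By the localization theorem \cite[Chapter~3]{AP}, the restriction $h_T^*(K)\to h_T^*(K^T)$ has torsion cokernel over $H^*(BT;\QQ)$. Its target is free of rank one. Hence some homogeneous class $u\in h_T^r(K)$ restricts nontrivially to $K^T$. It follows that $f^*u$ is a nonzero $\mathfrak{S}_{N-1}$-invariant element of $h_T^r(J)$.

By the K\"unneth formula, $h^*(J)=h^*(X)^{\otimes(N-1)}$. The space $h^*(X)$ has dimension $N-1$ and lies in odd degrees, so the invariant part of $h^*(J)$ is its top exterior power. By Poincar\'e duality, the degrees of a homogeneous basis of $H^*(X;\QQ)$ add up to $Nd$. The invariant part is thus concentrated in degree $b_0=Nd+N-1$. Taking invariants is exact over $\QQ$, so the invariant part of \eqref{eq:serre} for $J$ has the single row $b=b_0$.

If $h^b(K)$ vanished for all $b\ge b_0$, then $u$ would have filtration greater than $r-b_0$. So would $f^*u$, forcing $f^*u=0$. Therefore $\widetilde{H}^j(K;\QQ)\ne0$ for some $j\ge N(d+1)-2$. By \eqref{eq:sphere} and Alexander duality, $\widetilde{H}_i(\mathcal{E};\QQ)\ne0$ for $i=N^2-3-j$. Theorem~\ref{thm:ppt} ensures that $i\ge1$.
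\end{proof}

The Hurewicz theorem and Proposition~\ref{prop:dual} allow us to combine the last two theorems.

\begin{corollary}[First nontrivial homotopy group]\label{cor:first}
Let $N>6$. The first nontrivial homotopy group of $\mathcal{E}$, and of $\mathcal{W}$, occurs in a degree $\kappa$ with
\[
N(d+1)<N^2-\kappa\le\tau N(2d+1).
\]
In particular, on $\CC^m\otimes\CC^n$ the difference $N^2-\kappa$ lies between $mn(m+n-1)$ and four times this number, and $\kappa/N^2\to1$ as $m,n\to\infty$.
\end{corollary}

\section{Conclusion}

The PPT entangled states of any finite-dimensional system form a single component, as do the bound entangled states of any bipartite system. Neither set therefore carries a discrete deformation invariant. Our description of the higher homotopy groups is less complete. We have not determined $\kappa$ exactly, and Theorem~\ref{thm:vanish} says nothing about the fundamental group for $\CC^2\otimes\CC^n$, for $\CC^3\otimes\CC^n$, or for systems of qubits. By Theorem~\ref{thm:chains}, any better upper bound for $\omega$ would extend the vanishing range.

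\end{document}
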